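\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Rigidity and mixing of pseudo-rotations]{The sharp deviation exponent for rigidity of pseudo-rotations on the two-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

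\begin{abstract}
Chang, Wang and Zhou proved that H\"older area-preserving pseudo-rotations of $\T^2$ with strongly super-Liouvillean rotation vector are $C^0$-rigid if their orbits deviate from linear motion by $O(n^\delta)$ with $\delta<\frac12$. We prove this for every $\delta<1$, by means of an optimal free disk estimate. In the same range we obtain $C^{k-1}$-rigidity of $C^k$ pseudo-rotations for every non-Brjuno rotation vector. Both results fail at $\delta=1$: we construct $C^\infty$ area-preserving pseudo-rotations, with arbitrarily well approximable rotation vectors, that are minimal, uniquely ergodic and mixing. We also find the exact arithmetic threshold for polynomial rigidity of H\"older skew products. All the rigid systems obtained satisfy Sarnak's conjecture.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From deviation to rigidity}

Let $f$ be a homeomorphism of $\T^2=\R^2/\Z^2$ isotopic to the identity, and let $F$ be a lift of $f$ to $\R^2$. One calls $f$ a \emph{pseudo-rotation} with \emph{rotation vector} $\omega$ if $(F^n-\id)/n\to\omega$ uniformly. The vector $\omega$, and with it $f$, is \emph{irrational} if $\omega\notin\Q^2$. An irrational vector is \emph{semi-irrational} if $\langle w,\omega\rangle\in\Q$ for some primitive $w\in\Z^2$, and \emph{totally irrational} otherwise.

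A basic question is whether $f$ is \emph{$C^s$-rigid}, as a translation is: does $f^{n_j}\to\id$ in the $C^s$ topology for some $n_j\to\infty$? For area-preserving pseudo-rotations of the disk, regularity and a Liouville condition suffice. This was shown by Bramham \cite{Br}, and in greater generality by Avila, Fayad, Le Calvez, Xu and Zhang \cite{AFLXZ}. The known results on the torus need a further hypothesis.

\begin{definition}
Let $C>0$ and $\delta\in[0,1]$. A pseudo-rotation has \emph{$(C,\delta)$-deviation} if
\[
|F^n(z)-z-n\omega|\le Cn^\delta\qquad(z\in\R^2,\ n\ge1).
\]
It has \emph{transverse $(C,\delta)$-deviation} if $\omega$ is semi-irrational and, with $w$ as above,
\[
|\langle w,F^n(z)-z-n\omega\rangle|\le Cn^\delta\qquad(z\in\R^2,\ n\ge1).
\]
\end{definition}

Every pseudo-rotation has $(C,1)$-deviation for some $C$, so $\delta=1$ imposes no restriction. Wang and Zhang \cite{WZ} proved rigidity under either condition with $\delta=0$. Chang, Wang and Zhou \cite{CWZ} introduced $(C,\delta)$-deviation and reached $\delta<\frac12$; they left the transverse case open \cite[Remark 1.2]{CWZ}. Our first result covers every $\delta<1$ in both cases.

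\begin{maintheorem}\label{thm:holder}
Let $f$ be an area-preserving irrational pseudo-rotation of $\T^2$. Assume that $f$ is $a$-H\"older, $0<a\le1$, and that
\begin{equation}\label{eq:SL}
\liminf_{n\to\infty}n^{-1}a^n\ln\|n\omega\|_{\T^2}=-\infty .
\end{equation}
If $f$ has $(C,\delta)$-deviation or transverse $(C,\delta)$-deviation for some $\delta<1$, then there are $n_j\to\infty$ with $d_{C^0}(f^{n_j},\id)\le e^{-jn_j}$.
\end{maintheorem}

As in \cite{AFLXZ,WZ,CWZ}, the proof combines the lemmas of Franks and Kac to bound the area of a free disk, that is, a disk disjoint from its image. For a rotation vector of length $\eps$, the bound in \cite{CWZ} has order $\eps^{(1-2\delta)/(1-\delta)}$. It comes from counting the integer displacements of successive returns as distinct lattice points in a ball. We show that these points can be confined to a strip of width one. This gives the optimal order $\eps^{1-\delta}$, which was known for skew products \cite[Lemma 4.1]{CWZ}.

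For smoother maps a weaker arithmetic condition suffices. Put $\Psi_\omega(Q)=\min_{1\le q\le Q}\|q\omega\|_{\T^2}$, and call an irrational vector $\omega$ \emph{non-Brjuno} if
\begin{equation}\label{eq:NB}
\int_1^\infty\ln\frac1{\Psi_\omega(Q)}\,\frac{dQ}{Q^2}=\infty .
\end{equation}

\begin{maintheorem}\label{thm:smooth}
Let $f$ be an area-preserving $C^k$ diffeomorphism of $\T^2$, $2\le k\le\infty$, which is a pseudo-rotation with non-Brjuno rotation vector. If $f$ has $(C,\delta)$-deviation or transverse $(C,\delta)$-deviation for some $\delta<1$, then $f$ is $C^{k-1}$-rigid. More precisely, there are $n_j\to\infty$ such that, for each integer $0\le s<k$ and all large $j$,
\[
d_{C^s}(f^{n_j},\id)\le e^{-n_j/\ln n_j}.
\]
\end{maintheorem}

This contains \cite[Theorem 2]{CWZ}, where $\delta<\frac12$ and $\omega$ is semi-irrational (see Section \ref{sec:approx}). For totally irrational vectors it is new even when $\delta=0$, since \cite[Theorem 2]{WZ} requires \eqref{eq:SL} with $a=1$.

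It remains to decide whether the deviation hypothesis can be dropped, as on the disk. The non-rigid skew products of \cite{CWZlac} show that it cannot when $a<1$, but they are not Lipschitz. We show that neither smoothness nor a stronger Liouville condition can replace it.

\begin{maintheorem}\label{thm:mixing}
Let $\psi:\N\to(0,1)$ be any function. There is an area-preserving $C^\infty$ diffeomorphism $f$ of $\T^2$ such that
\begin{enumerate}
\item $f$ is an irrational pseudo-rotation, and $\|n\omega\|_{\T^2}<\psi(n)$ for infinitely many $n$;
\item $f$ is minimal, uniquely ergodic, and mixing for Lebesgue measure.
\end{enumerate}
One can take $\omega$ either totally irrational or of the form $(\alpha,0)$, and $f$ arbitrarily $C^\infty$-close to the identity.
\end{maintheorem}

For $\psi(n)=\exp(-e^{n^2})$, the vector $\omega$ satisfies \eqref{eq:NB}, and \eqref{eq:SL} for every $a$. A mixing map is not rigid, even in measure. Hence \emph{Theorems \ref{thm:holder} and \ref{thm:smooth} hold exactly for $\delta<1$}, whatever the values of $a$ and $k$.

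The construction is a variant of the Anosov--Katok method \cite{AK}, in which the approximating maps are conjugate to shears instead of translations. Obtaining mixing from shears that act on overlapping time intervals is an idea of Fayad \cite{Fa}, who used it for flows on $\T^3$. To our understanding, perturbations of maps with rotation segments also underlie Avila's unpublished counterexample to the Franks--Misiurewicz conjecture, which is not a pseudo-rotation. Weakly mixing smooth pseudo-rotations of $\T^2$ are known (see, e.g., \cite{CWZex}), as are non-rigid disk pseudo-rotations of regularity below $C^2$ \cite{LWY,WY}. We know of no earlier smooth mixing irrational pseudo-rotation of $\T^2$.

Our last theorem concerns the skew products
\[
T_{\alpha,h}(x,y)=(x+\alpha,y+h(x)),\qquad \alpha\notin\Q,\quad h\in C(\T,\R).
\]
Rigidity \emph{with polynomial rate} means that $d_{C^0}(f^{n_j},\id)=O(n_j^{-\eta})$ for some $\eta>0$ and $n_j\to\infty$. Let $\mu(\alpha)$ be the irrationality measure of $\alpha$.

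\begin{maintheorem}\label{thm:skew}
Let $0<a\le1$, $0\le\delta<1$, $C>0$ and $\alpha\notin\Q$. The following are equivalent.
\begin{enumerate}
\item Every $T_{\alpha,h}$ with $a$-H\"older $h$ and $(C,\delta)$-deviation is $C^0$-rigid with polynomial rate.
\item $\mu(\alpha)>\frac1a+\frac1{1-\delta}$.
\end{enumerate}
\end{maintheorem}

The sufficient condition in \cite[Theorem 3]{CWZ} is $\mu(\alpha)>\frac1{a(1-\delta)}+\frac1{1-\delta}$.

\begin{remark}
We do not determine which rotation vectors occur in Theorem \ref{thm:mixing}, or whether there are real-analytic examples. Nor do we locate the transition among deviations of size $n^{1-o(1)}$.
\end{remark}

\subsection{From rigidity to M\"obius disjointness}

Let $\mu_{\mathrm{Mob}}$ be the M\"obius function. Sarnak's conjecture predicts that a zero entropy homeomorphism $f$ of a compact metric space satisfies
\begin{equation}\label{eq:sarnak}
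\frac1N\sum_{n\le N}u(f^n(z))\,\mu_{\mathrm{Mob}}(n)\longrightarrow0
\end{equation}
for every point $z$ and every continuous function $u$. Kanigowski, Lema\'nczyk and Radziwi{\l}{\l} \cite{KLR} derived this from quantitative rigidity, and their criterion applies here as it does in \cite{CWZ}.

\begin{maincorollary}\label{cor:sarnak}
Sarnak's conjecture holds for the maps in Theorems \ref{thm:holder} and \ref{thm:smooth}, and for the skew products in Theorem \ref{thm:skew} when $\mu(\alpha)>\frac1a+\frac1{1-\delta}$.
\end{maincorollary}

\subsection*{Organization}
Section \ref{sec:pre} collects background and deduces Corollary \ref{cor:sarnak}. Section \ref{sec:rigid} contains the free disk estimate and the proofs of Theorems \ref{thm:holder} and \ref{thm:smooth}. Theorem \ref{thm:mixing} is proved in Section \ref{sec:mixing} and Theorem \ref{thm:skew} in Section \ref{sec:skew}. These three sections are independent.

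\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Lebesgue measure is denoted by $\lambda$, the Euclidean norm by $|\cdot|$, and the distance to $\Z^d$ by $\|\cdot\|_{\T^d}$. We put $e(t)=e^{2\pi it}$, and $X\ll Y$ means $X=O(Y)$.

\subsection{Best approximations and irrationality measure}\label{sec:approx}
The continued fraction denominators $q_n$ of an irrational number $\alpha$ satisfy
\begin{equation}\label{eq:cf}
\frac1{2q_{n+1}}\le\|q_n\alpha\|_\T\le\frac1{q_{n+1}},\qquad
\mu(\alpha)=1+\limsup_{n\to\infty}\frac{\ln q_{n+1}}{\ln q_n}.
\end{equation}
If $\sum q_n^{-1}\ln q_{n+1}=\infty$, then $(\alpha,0)$ satisfies \eqref{eq:NB}. Indeed, the terms with $q_{n+1}<2q_n$ have a finite sum. For any other $n$, the interval $[q_n,q_{n+1})$ contributes at least $\frac12q_n^{-1}\ln q_{n+1}$ to the integral.

A semi-irrational vector of strong non-Brjuno type, in the sense of \cite{WZ,CWZ}, satisfies $\ell A\omega\equiv(\alpha,0)$ modulo $\Z^2$ for such an $\alpha$, some $\ell\in\N$ and some $A\in\mathrm{SL}(2,\Z)$. Then $\Psi_\omega(\ell Q)\le\|A^{-1}\|\Psi_{(\alpha,0)}(Q)$, so $\omega$ is non-Brjuno.

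The next lemma adapts \cite[Lemma 3.2]{AFLXZ} to vectors.

\begin{lemma}\label{lem:NB}
Let $\omega$ be non-Brjuno, let $H\ge2$ be an integer, and put $Q_0=H$ and $Q_{j+1}=H^{Q_j}$. For infinitely many $j$ there is $q\ge Q_{j+1}$ with $\|q\omega\|_{\T^2}\le e^{-q/j^2}$.
\end{lemma}

\begin{proof}
Let $1=q_0<q_1<\cdots$ be the integers at which $\Psi_\omega$ takes a new value, and write $\eps_n=\|q_n\omega\|_{\T^2}=|q_n\omega-p_n|$ with $p_n\in\Z^2$. Since $\eps_{n+1}<\eps_n$, we have $p_n/q_n\ne p_{n+1}/q_{n+1}$. Therefore
\[
1\le|q_{n+1}p_n-q_np_{n+1}|\le2q_{n+1}\eps_n .
\]
Call $n$ \emph{exceptional} if $\ln(1/\eps_n)>\sqrt{q_n}$. In that case $q_{n+1}\ge\frac12e^{\sqrt{q_n}}$. The second iterate of $t\mapsto\frac12e^{\sqrt t}$ eventually exceeds $H^t$. So, for large $j$, at most two exceptional indices have $q_n\in[Q_{j+1},Q_{j+2})$.

Suppose the lemma fails. For large $j$ and each such index, $[q_n,q_{n+1})$ contributes at most $q_n^{-1}\ln(1/\eps_n)\le j^{-2}$ to \eqref{eq:NB}. If $n$ is not exceptional, the integrand is at most $Q^{-3/2}$ on $[q_n,q_{n+1})$. Hence the integral converges, a contradiction.
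\end{proof}

\subsection{Some properties of rotation vectors}\label{sec:rotvec}
Let $\mathcal G$ be the group of all $C^\infty$ diffeomorphisms of $\T^2$ preserving the measure $\lambda$; they may reverse orientation. A lift $\tilde H$ of $H\in\mathcal G$ is the sum of a periodic map and a matrix $A\in\mathrm{GL}(2,\Z)$, the \emph{linear part} of $H$. If $F$ lifts an element of $\mathcal G$ isotopic to the identity, put $\rho_\lambda(F)=\int_{\T^2}(F-\id)\,d\lambda$. The invariance of $\lambda$ gives
\begin{equation}\label{eq:conj}
\rho_\lambda(\tilde HF\tilde H^{-1})=A\rho_\lambda(F).
\end{equation}

Conjugating a pseudo-rotation by $A\in\mathrm{SL}(2,\Z)$ replaces $\omega$ by $A\omega$. This changes $\|n\omega\|_{\T^2}$ and $d_{C^s}(f^n,\id)$ by bounded factors, which the estimates of Section \ref{sec:rigid} absorb. In the transverse case we therefore assume $w=(0,1)$, so that $\omega_2\in\Q$.

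\subsection{Rigidity criterion for Sarnak's conjecture}
Corollary \ref{cor:sarnak} follows from Theorems \ref{thm:holder}, \ref{thm:smooth} and \ref{thm:skew} and the following consequence of \cite[Theorem 1.1]{KLR}.

\begin{lemma}[{\cite[Lemma 2.4]{CWZ}}]
A homeomorphism of a compact metric space that is $C^0$-rigid with polynomial rate satisfies \eqref{eq:sarnak}.
\end{lemma}

\section{Results on general pseudo-rotations}\label{sec:rigid}

We use Franks' lemma in the following form.

\begin{lemma}[\cite{Fr88}]\label{lem:franks}
Let $G$ be an orientation-preserving homeomorphism of $\R^2$. Let $U_0,\dots,U_m=U_0$, $m\ge1$, be free open disks, any two of which are equal or disjoint. If for each $i<m$ some positive iterate of $U_i$ meets $U_{i+1}$, then $G$ has a fixed point.
\end{lemma}

The next estimate assumes nothing about the rate of deviation. The convexity argument in its first step goes back to Franks \cite{Fr89}.

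\begin{lemma}\label{lem:free}
Let $G$ be a lift of an area-preserving pseudo-rotation, with rotation vector $\rho$ of length $\eps\in(0,1]$. Put
\[
M=\max_{0\le n\le1/\eps}\ \sup_{z\in\R^2}|G^n(z)-z-n\rho| .
\]
If $U\subset\R^2$ is an open topological disk of diameter less than $1$ and $G(U)\cap U=\emptyset$, then
\[
\lambda(U)\le26(1+M)\eps .
\]
If $\rho$ is horizontal, the same holds with $M$ replaced by the corresponding maximum $M_2$ for the second coordinate alone.
\end{lemma}

\begin{proof}
\emph{Step 1: a half-plane.} Let $\Sigma$ be the set of $k\in\Z^2$ such that $G^n(U)$ meets $U+k$ for some $n\ge1$. The integer translates of $U$ are free and pairwise disjoint, and $G$ has no fixed point because $\rho\ne0$. By Lemma \ref{lem:franks},
\begin{equation}\label{eq:nosum}
\text{no nonempty finite sum of elements of $\Sigma$ is zero,}
\end{equation}
repetitions being allowed. If $0$ were a convex combination of elements of $\Sigma$, it would be one with rational coefficients, contradicting \eqref{eq:nosum}. So there is a unit vector $v$ with $\langle v,k\rangle\ge0$ for all $k\in\Sigma$.

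\emph{Step 2: the mean displacement.} Identify $U$ with its projection to $\T^2$. For almost every $z\in U$, let $0=t_0<t_1<\cdots$ be the successive return times to $U$ on the torus, and define $k_i\in\Z^2$ by $G^{t_i}(z)\in U+k_i$. Then $k_{i+1}-k_i\in\Sigma$, so the points $k_0=0,k_1,k_2,\dots$ are distinct by \eqref{eq:nosum}.

The functions $t_N$ and $k_N$ are the Birkhoff sums of $t_1$ and $k_1$ under the first return map, which preserves $\lambda|_U$. Kac's lemma gives $\int_Ut_1\le1$, and $k_1$ is integrable since $|k_1|\ll t_1$. As $G$ lifts a pseudo-rotation, for each $\eta>0$ there is $c_\eta$ with $|k_N-t_N\rho|\le c_\eta+\eta t_N$. Integrating, dividing by $N$, and letting $N\to\infty$ and then $\eta\to0$, we get
\begin{equation}\label{eq:mean}
\int_Uk_1\,d\lambda=\rho\int_Ut_1\,d\lambda .
\end{equation}

In particular $\langle v,\rho\rangle\ge0$. Suppose equality holds. Then $k_1\in v^\perp=\R\rho$ almost everywhere. The elements of $\Sigma$ on this line all lie on one side of $0$, and by \eqref{eq:mean} this is the side of $\rho$. In this case we replace $v$ by $\rho/\eps$. In all cases we now have
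\[
\langle v,k_1\rangle\ge0\ \text{ almost everywhere},\qquad \gamma:=\langle v,\rho\rangle/\eps\in(0,1].
\]

\emph{Step 3: counting.} Let $N=\lfloor\lambda(U)/(2\eps)\rfloor$. By \eqref{eq:mean},
\[
\int_U\bigl(\eps t_N+\gamma^{-1}\langle v,k_N\rangle\bigr)\,d\lambda=2N\eps\int_Ut_1\,d\lambda\le\lambda(U).
\]
The integrand is thus at most $1$ on a set of positive measure. Also $\langle v,k_i\rangle$ is nondecreasing in $i$ almost everywhere. Hence there is a point $z$ for which
\[
t_i\le1/\eps,\qquad0\le\langle v,k_i\rangle\le\gamma\qquad(0\le i\le N).
\]
For this point $|k_i|\le M+2$. So the $N+1$ disjoint open disks of radius $\frac12$ centred at the $k_i$ lie in a rectangle with sides $2$ and $2M+5$. It follows that
\[
\lambda(U)<2\eps(N+1)\le\tfrac{16}\pi(2M+5)\eps\le26(1+M)\eps .
\]

If $\rho$ is horizontal, then $\gamma=|v_1|$. The strip $0\le\langle v,\cdot\rangle\le\gamma$ then meets each horizontal line in a segment of length one. The second coordinates of the $k_i$ are at most $M_2+1$ in modulus. Thus $N+1\le2(2M_2+3)$, and $\lambda(U)\le12(1+M_2)\eps$.
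\end{proof}

\begin{remark}
Under $(C,\delta)$-deviation the lemma gives $\lambda(U)\le26(1+C)\eps^{1-\delta}$. For $C\ge1$ this is optimal up to the numerical constant. Indeed, let $\eps$ be small and irrational, and put $\eta=C\eps^{1-\delta}$. The map $(x,y)\mapsto(x+\eps,y+\eta\cos2\pi x)$ has deviation at most $\eta\min(n,1/\eps)\le Cn^\delta$. The rectangle $(-\frac16,\frac16)\times(0,\frac\eta2)$ is free and has area $\eta/6$.
\end{remark}

\begin{corollary}\label{cor:disp}
Let $f$ be an area-preserving irrational pseudo-rotation with $(C,\delta)$-deviation or transverse $(C,\delta)$-deviation, $\delta<1$. There is $c\ge1$ with the following property. Let $q\in\N$ and $p\in\Z^2$ satisfy $|q\omega-p|=\|q\omega\|_{\T^2}=:\eps$, and suppose that $r:=c\,q^{1/2}\eps^{(1-\delta)/2}<\frac12$. Then
\[
\|F^q-p-\id\|_{C^0}\le r+\sup_{|z-z'|\le r}|F^q(z)-F^q(z')| .
\]
\end{corollary}

\begin{proof}
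Take $c\ge3\sqrt{1+C}$. In the transverse case, take $c$ also larger than the denominator of $\omega_2$. Since $\eps<1/c$, the vector $q\omega-p$ is then horizontal.

Apply Lemma \ref{lem:free} to $G=F^q-p$. The relevant quantity, $M$ or $M_2$, is at most $C(q/\eps)^\delta$. So a free disk of diameter less than $1$ has area at most $26(1+C)q\eps^{1-\delta}<\pi r^2$. Every ball $B(z,r)$ therefore contains a point $z'$ with $G(z')\in B(z,r)$, and $|G(z)-z|\le|G(z)-G(z')|+r$.
\end{proof}

\subsection{H\"older case}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Choose $L\ge1$ with $|F(z)-F(z')|\le L\max(|z-z'|,|z-z'|^a)$ for all $z,z'$. By induction,
\[
|F^q(z)-F^q(z')|\le L^q|z-z'|^{a^q}\qquad\text{when }|z-z'|\le1 .
\]
Write $\|q\omega\|_{\T^2}^{a^q}=e^{-K_qq}$. By \eqref{eq:SL}, $K_q\to\infty$ along a sequence of integers $q$. Along it, the radius in Corollary \ref{cor:disp} tends to zero and eventually satisfies $r\le r^{a^q}\le c\,q^{1/2}e^{-(1-\delta)K_qq/2}$. Hence
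\[
d_{C^0}(f^q,\id)\le2c\,q^{1/2}L^qe^{-(1-\delta)K_qq/2}.
\]
Thus $q^{-1}\ln d_{C^0}(f^q,\id)\to-\infty$ along the sequence, and a subsequence gives the theorem.
\end{proof}

\subsection{Smooth case}

We need the following special case of the growth gap theorem.

\begin{theorem}[{\cite[Theorem C]{AFLXZ}}]\label{thm:gap}
Let $f$ be an area-preserving $C^2$ diffeomorphism of $\T^2$ without hyperbolic periodic points. There are $\theta\in(0,1)$ and an integer $H\ge2$ such that the sequence $Q_0=H$, $Q_{j+1}=H^{Q_j}$ satisfies $\|Df^{Q_j}\|\le e^{\theta^jQ_j}$ for all $j\ge0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Since $\omega$ is irrational, $f$ has no periodic point, and Theorem \ref{thm:gap} applies. By Lemma \ref{lem:NB}, there are pairs $(j,q)$ with $j\to\infty$, $q\ge Q_{j+1}$ and $\|q\omega\|_{\T^2}\le e^{-q/j^2}$. Note that $2^j\le Q_j\le\log_2q$.

Let $L=\|DF\|\ge1$. Dividing $n$ by $Q_j$ with remainder, we get $\|DF^n\|\le L^{Q_j}e^{\theta^jq}$ for $0\le n\le q$. Put $B=2qL^{Q_j}e^{\theta^jq}$. Then
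\[
\ln B\ll\ln q+\theta^jq\ll q/j^3 .
\]

We claim that for each integer $1\le s\le k$ there is $b_s$, independent of $j$ and $q$, such that $\|D^sF^n\|\le B^{b_s}$ for $0\le n\le q$. This holds for $s=1$. For $s\ge2$, the chain rule gives
\[
D^sF^{n+1}=(DF\circ F^n)\,D^sF^n+R_{s,n},
\]
where $R_{s,n}$ is a fixed polynomial in the $D^iF\circ F^n$ with $2\le i\le s$ and the $D^iF^n$ with $1\le i<s$. Hence
\[
D^sF^n=\sum_{m=0}^{n-1}(DF^{n-m-1}\circ F^{m+1})\,R_{s,m},
\]
and the claim follows by induction on $s$.

Let $u=F^q-p-\id$, with $p$ as in Corollary \ref{cor:disp}. For large $j$, that corollary gives
\[
\|u\|_{C^0}\le(1+B)\,c\,q^{1/2}e^{-(1-\delta)q/(2j^2)}\le e^{-(1-\delta)q/(3j^2)} .
\]
For $s<k$, the interpolation inequality for periodic functions now yields
\[
\|u\|_{C^s}\ll\|u\|_{C^0}^{\frac1{s+1}}\|u\|_{C^{s+1}}^{\frac s{s+1}}\ll\exp\Bigl(-\frac{(1-\delta)q}{4(s+1)j^2}\Bigr).
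\]
Since $j^2=o(\ln q)$, the theorem follows.
\end{proof}

\section{Results on mixing pseudo-rotations}\label{sec:mixing}

The map in Theorem \ref{thm:mixing} will be a limit of maps conjugate to the following models.

\begin{definition}
Let $q\in\N$ and $0<\kappa<1$. A \emph{$(q,\kappa)$-profile} is a $\frac1q$-periodic $C^\infty$ function $\tau:\R\to\R$ such that
\begin{itemize}
\item $\tau$ is affine with nonzero slope on $[\kappa/q,1/q]$;
\item $\tau$ equals a rational constant $\beta$ on a nonempty open interval $I\subset(0,\kappa/q)$;
\item the mean $\bar\tau=\int_0^1\tau$ is rational and larger than $\beta$.
\end{itemize}
A \emph{$\kappa$-shear} is a map $S(x,y)=(x+r,y+\tau(x))$ of $\T^2$ where, for some $q$, $\tau$ is a $(q,\kappa)$-profile and $r\in\frac1q\Z$.
\end{definition}

Profiles of mean zero exist for all $q$ and $\kappa$. To get one, prescribe the affine piece and the value $-1$ on a short interval $I$, interpolate smoothly, and correct the mean by a bump function supported away from both. If $\tau$ is a profile, so is $b+b'\tau$ for rational $b$ and rational $b'>0$.

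For $u\in C(\T^2)$ we write $\bar u(x)=\int_\T u(x,y)\,dy$, and regard $\bar u$ also as a function on $\T^2$. The inductive step is the following.

\begin{proposition}\label{prop:step}
Let $S$ be a $\kappa$-shear and let $c\in\Q$. There are $S_\eps,K_\eps\in\mathcal G$, indexed by a sequence of positive rationals $\eps\to0$, with the following properties.
\begin{enumerate}
\item[(i)] $S_\eps\to S$ in the $C^\infty$ topology. For lifts chosen to converge, $\rho_\lambda(S_\eps)=\rho_\lambda(S)+\eps(1,c)$.
\item[(ii)] $K_\eps^{-1}S_\eps K_\eps$ is a $\frac\kappa2$-shear. The linear part of $K_\eps$ sends $(0,1)$ to a vector not parallel to $(1,c)$.
\item[(iii)] Let $u\in C(\T^2)$ satisfy $|u|\le1$ and $\int u\,d\lambda=0$. For all small $\eps$, we have $|\int u\,d\nu|<4\kappa$ whenever $\nu$ is an $S_\eps$-invariant probability measure, or the image under $K_\eps$ of Lebesgue measure on a vertical circle.
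\item[(iv)] Let $u,v\in C(\T^2)$ satisfy $|u|,|v|\le1$. There are $m_*\in\N$ and $\eps_*>0$ such that
\[
\Bigl|\int u\cdot(v\circ S_\eps^m)\,d\lambda\Bigr|<\|\bar u\|_{C^0}+3\kappa\qquad\text{for all }m\ge m_*,\ \eps\le\eps_* .
\]
\end{enumerate}
\end{proposition}

The essential point is that $m_*$ does not depend on $\eps$. The perturbation moves points across the invariant circles of $S$ at speed about $\eps$. A uniform drift would cancel the shearing at times near the multiples of $1/(q\eps)$. We vary the speed in the thin bands where $\tau$ is constant, so that at any given time the cancellation affects only a set of small measure.

\subsection{Perturbing a shear}
Let $q,r,\tau,\beta,I$ be the data of $S$, and let $\Lambda\ne0$ be the slope of the affine piece of $\tau$. Put $B=[0,\kappa/q]+\frac1q\Z$; its projection to $\T$ has measure $\kappa$. Let $\Phi$ be the primitive of $\tau-\beta$ that vanishes on $I$. Fix a smooth $\frac1q$-periodic function $\chi\ge0$, supported in $I+\frac1q\Z$, with $\int_0^1\chi=1$. Then $\chi\Phi'=0$.

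Choose $q'\in\N$ with $q'\beta\in\Z$, and a $(q',\frac\kappa2)$-profile $g$ of mean $1$ with $\frac12\le g\le2$. The diffeomorphism $\xi\mapsto E=\int_0^\xi g$ of $\R$ has an inverse of the form $\xi=E+\sigma(E)$, where $\sigma$ is $\frac1{q'}$-periodic. Put
\[
P(E)=1+\sigma'(E)=\frac1{g(\xi)},\qquad J(x,E)=1+\chi(x)\sigma'(E).
\]
We take $g$ so close to $1$ that
\begin{equation}\label{eq:JP}
|J/P-1|\le\kappa .
\end{equation}
In particular $J>0$. None of these choices depends on $\eps$.

We let $\eps$ run through the numbers
\[
\eps=\frac{\bar\tau-\beta}{N-c},\qquad N\in q\Z,\quad N>c .
\]
When $x$ increases by $1/q$, the function $cx+\Phi(x)/\eps$ then increases by the integer $N/q$. Define
\begin{align*}
\Gamma_\eps(x,E)&=(x,y)=\bigl(x,\ E+cx+\Phi(x)/\eps+\chi(x)\sigma(E)\bigr),\\
\Theta(x,E)&=(\xi,\theta)=\Bigl(E+\sigma(E),\ \frac1{P(E)}\int_0^xJ(x',E)\,dx'\Bigr).
\end{align*}
Since $\int_x^{x+1/q}J(x',E)\,dx'=P(E)/q$, both formulas define diffeomorphisms of $\T^2$. Both Jacobians have absolute value $J$. Hence
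\[
K_\eps=\Gamma_\eps\circ\Theta^{-1}\in\mathcal G .
\]
We regard $(x,y)$, $(x,E)$ and $(\xi,\theta)$ as three coordinate systems on one torus, in which $d\lambda=dx\,dy=J\,dx\,dE=d\xi\,d\theta$. By the periodicities above, the translation $R(x,y)=(x+r,y+\beta)$ takes the forms
\[
(x,E)\mapsto(x+r,E+\beta),\qquad(\xi,\theta)\mapsto(\xi+\beta,\theta+r).
\]
Finally, put
\[
V^t(\xi,\theta)=(\xi,\theta+tg(\xi)),\qquad\phi_\eps^t=K_\eps V^{\eps t}K_\eps^{-1},\qquad S_\eps=R\circ\phi_\eps^1 .
\]
The flow $\phi_\eps^t$ preserves $\lambda$ and commutes with $R$.

\begin{proof}[Proof of Proposition \ref{prop:step}(i) and (ii)]
We have
\[
K_\eps^{-1}S_\eps K_\eps(\xi,\theta)=(\xi+\beta,\ \theta+r+\eps g(\xi)),
\]
which is a $\frac\kappa2$-shear. The linear part of $K_\eps$ sends $(0,1)$ to $(1,N)$, and $N\ne c$. This proves (ii).

In the coordinates $(x,E)$, the flow $\phi_\eps^t$ is given by
\begin{equation}\label{eq:ode}
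\dot x=\eps/J(x,E),\qquad\dot E=0 .
\end{equation}
Since $J=1$ wherever $\Phi'\ne0$, its vector field in the coordinates $(x,y)$ is
\[
X_\eps=(0,\tau(x)-\beta)+\eps Z,\qquad Z=\frac{\bigl(1,\ c+\chi'(x)\sigma(E)\bigr)}{J(x,E)} .
\]
As a function of $(x,y)$, the smooth field $Z$ does not depend on $\eps$. Indeed, $Z=(1,c)$ off the support of $\chi$. For $x\in I+j/q$, the coordinate $E$ is determined by
\[
y\equiv E+c(x-j/q)+\chi(x)\sigma(E)\pmod1,
\]
and $\eps$ does not occur in this equation. Hence $X_\eps\to(0,\tau-\beta)$ and $S_\eps\to S$ in the $C^\infty$ topology.

As the flow preserves $\lambda$, we have $\rho_\lambda(S_\eps)=(r,\beta)+\int X_\eps\,d\lambda$. Moreover
\[
\int Z\,d\lambda=\iint\bigl(1,\ c+\chi'(x)\sigma(E)\bigr)\,dx\,dE=(1,c).
\]
Thus $\rho_\lambda(S_\eps)=(r,\bar\tau)+\eps(1,c)$, which proves (i).
\end{proof}

\subsection{Invariant measures}

\begin{proof}[Proof of Proposition \ref{prop:step}(iii)]
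Let $\ell=qq'$, so that $R^\ell=\id$. Both kinds of measure in (iii) are invariant under $S_\eps^\ell=\phi_\eps^\ell$. By compactness, it suffices to show that $|\int u\,d\nu|\le3\kappa$ for every weak limit $\nu$ of $\phi_\eps^\ell$-invariant probability measures $\nu_\eps$ along a sequence $\eps\to0$. We may assume that $\hat\nu_\eps=(K_\eps^{-1})_*\nu_\eps$ also converges, say to $\hat\nu$.

The measure $\hat\nu_\eps$ is invariant under $V^t$ for $t\in\ell\eps\Z$. So $\hat\nu$ is invariant under every $V^t$. As $g>0$, it is the product of a measure in $\xi$ with $d\theta$. The first coordinate of $K_\eps$ is that of $\Theta^{-1}$, which does not depend on $\eps$. Also $d\theta=(J/P)\,dx$ on each circle $\xi=\mathrm{const}$. By \eqref{eq:JP}, the $x$-marginal of $\nu$ therefore has a density with values in $[1-\kappa,1+\kappa]$.

Next, $\nu$ is invariant under the limit of $\phi_\eps^\ell$, which is the map $(x,y)\mapsto(x,y+\ell(\tau(x)-\beta))$. For all but countably many $x\notin B$, this map rotates the circle over $x$ by an irrational angle. So the conditional measure of $\nu$ is Lebesgue measure for almost every $x\notin B$.

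It follows that the integrals of $u$ against $\nu$ and $\lambda$ over $\{x\notin B\}$ differ by at most $\kappa(1-\kappa)$. Over $\{x\in B\}$ they differ by at most $(1+\kappa)\kappa+\kappa$. The sum of these bounds is $3\kappa$.
\end{proof}

\subsection{Correlations}

\begin{proof}[Proof of Proposition \ref{prop:step}(iv)]
In this proof, implied constants do not depend on $\eps$, $m$ or $E$. Let $m\ge1$ and $t=m\eps$. By \eqref{eq:ode}, $\phi_\eps^m$ sends $(x,E)$ to $(x^*,E)$, where $x^*>x$ is determined by
\begin{equation}\label{eq:time}
\int_x^{x^*}J(x',E)\,dx'=t .
\end{equation}
Call $E$ \emph{good} if $|t-jP(E)/q|\ge\sqrt\eps$ for every integer $j\ge1$. Let $\Omega=\Omega_{\eps,m}$ be the set of points such that $E$ is good, $x\notin B$ and $x^*\notin B$.

\emph{Step 1: the measure of $\Omega$.} The sets $\{x\in B\}$ and $\{x^*\in B\}$ both have measure $\kappa$, since the flow preserves $\lambda$. Put $\eta=2q\sqrt\eps$ and assume $\eta<\frac12$. If $E$ is not good, then $|qtg(\xi)-j|<\eta$ for some $j\ge1$. This is possible only if $qt\ge\frac14$.

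Outside a set of measure $\kappa/2$, the $\xi$-circle consists of $q'$ intervals on which $g$ has a constant slope $\Lambda'\ne0$. If $qt\ge\frac14$, the slope of $qtg$ on these intervals has modulus $s\ge|\Lambda'|/4$. In each of them, the set where $\|qtg(\xi)\|_\T<\eta$ has measure at most $(s+2)\cdot2\eta/s=O(\sqrt\eps)$. Hence
\begin{equation}\label{eq:Omega}
\lambda(\T^2\setminus\Omega)\le\tfrac52\kappa+O(\sqrt\eps).
\end{equation}

\emph{Step 2: the map on $\Omega$.} Fix a good $E$. Since $x\mapsto x^*$ induces a circle diffeomorphism, the set $\{x\in[0,1]:x,x^*\notin B\}$ has at most $2q$ components. Let $W$ be one of them. As $x$ ranges over $W$, the points $x$ and $x^*$ stay in two fixed components of $\R\setminus B$. The second is the translate of the first by $j/q$, for some integer $j\ge0$. Thus $\int_x^{x^*}\chi=j/q$, and \eqref{eq:time} gives
\[
x^*=x+\frac jq+d,\qquad d=t-\frac{jP(E)}q .
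\]
The number $d$ is constant on $W$, and $x+d$ lies in the same component of $\R\setminus B$ as $x$. If $j=0$ then $d=m\eps$, and otherwise $|d|\ge\sqrt\eps$. Therefore, on $W$,
\begin{equation}\label{eq:shift}
\Phi'(x^*)=\Phi'(x)+\Lambda d,\qquad|d|/\eps\ge\min(m,\eps^{-1/2}).
\end{equation}
Also $\chi(x)=\chi(x^*)=0$ and $J(x,E)=1$ on $W$.

\emph{Step 3: oscillation.} We claim that for all $u,v\in C(\T^2)$,
\begin{equation}\label{eq:osc}
\int_\Omega\bigl(u\cdot(v\circ S_\eps^m)-\bar u\cdot(\bar v\circ S_\eps^m)\bigr)\,d\lambda\longrightarrow0\quad\text{as }\min(m,1/\eps)\to\infty .
\end{equation}
The left side is a bilinear form in $(u,v)$ of norm at most $2$. So it suffices to treat $u=e(k'x+ky)$ and $v=e(l'x+ly)$ with integer frequencies. If $k=l=0$, the integrand vanishes.

Otherwise $\bar u\cdot(\bar v\circ S_\eps^m)=0$. The function $v\circ S_\eps^m$ differs from $v\circ\phi_\eps^m$ by a constant factor of modulus one. By the formula for $\Gamma_\eps$ and \eqref{eq:shift}, the integrand on $W$ is $e(\varphi(x))$, where
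\[
\varphi'(x)=k'+l'+c(k+l)+\frac{(k+l)\Phi'(x)+l\Lambda d}{\eps}.
\]
If $k+l\ne0$, then $\varphi$ is quadratic with $|\varphi''|\ge|\Lambda|/\eps$. Since Fresnel integrals over intervals are uniformly bounded, $\int_We(\varphi)\,dx=O(\sqrt\eps)$.

If $k+l=0$, then $l\ne0$ and $\varphi'$ is constant, of modulus at least $|\Lambda|\min(m,\eps^{-1/2})-|k'+l'|$. So $\int_We(\varphi)\,dx=O(m^{-1}+\sqrt\eps)$.

Summing over at most $2q$ intervals and integrating over the good values of $E$ proves \eqref{eq:osc}.

For $|u|,|v|\le1$, the estimates \eqref{eq:Omega} and \eqref{eq:osc} give
\[
\Bigl|\int u\cdot(v\circ S_\eps^m)\,d\lambda\Bigr|\le\|\bar u\|_{C^0}+\tfrac52\kappa+o(1)
\]
as $\min(m,1/\eps)\to\infty$. This proves (iv).
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:mixing}]
We work in the space of lifts of those elements of $\mathcal G$ that are isotopic to the identity, with a complete metric inducing the $C^\infty$ topology. A map and its chosen lift are denoted by the same letter.

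Let $(u_i)_{i\ge0}$ be uniformly dense among the real continuous functions with $|u|\le1$ and $\int u\,d\lambda=0$. Put
\[
\mathrm{Cor}_{ij}(f,m)=\int u_i\cdot(u_j\circ f^m)\,d\lambda,\qquad\kappa_n=2^{-n-1}.
\]
For the totally irrational case, let $(L_n)_{n\ge0}$ enumerate the lines $\langle w,\cdot\rangle=b$ with $w\in\Z^2\setminus\{0\}$ and $b\in\Q$. For the semi-irrational case, let it enumerate the lines $\{b\}\times\R$ with $b\in\Q$.

We construct maps $f_n=H_nS_nH_n^{-1}$, where $S_n$ is a $\kappa_n$-shear and $H_n\in\mathcal G$ has linear part $A_n$. We also construct open sets $\mathcal U_n\ni f_n$ and strictly increasing integers $m_n$. Let $\mathcal U_0$ be a given open neighbourhood of the identity. Take $H_0=\id$ and $f_0(x,y)=(x,y+\tau(x))$, where $\tau$ is a $(1,\kappa_0)$-profile of mean zero, so small that $f_0\in\mathcal U_0$. Then $\rho_\lambda(f_0)=0$.

\emph{The inductive step.} Given $f_n$ and $\mathcal U_n$, choose $c\in\Q$ such that $A_n(1,c)$ is not parallel to $L_n$. In the semi-irrational case, choose $c$ so that $A_n(1,c)$ is horizontal. This is possible provided $A_n(0,1)$ is not horizontal, which holds for $n=0$ and passes to the next stage by Proposition \ref{prop:step}(ii).

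Apply Proposition \ref{prop:step} to $S_n$ and $c$, obtaining maps $S_{n,\eps}$ and $K_{n,\eps}$. First fix $m_n$, larger than the earlier terms, such that (iv) holds with $m_*=m_n$ for all pairs $u_i\circ H_n$, $u_j\circ H_n$ with $i,j\le n$. Then set
\[
f_{n+1}=H_nS_{n,\eps}H_n^{-1},\qquad H_{n+1}=H_nK_{n,\eps},\qquad S_{n+1}=K_{n,\eps}^{-1}S_{n,\eps}K_{n,\eps}.
\]
By (i) and \eqref{eq:conj}, $\rho_\lambda(f_{n+1})=\rho_\lambda(f_n)+\eps A_n(1,c)\in\Q^2$. We take $\eps$ so small that $f_{n+1}\in\mathcal U_n$, that (iii) and (iv) apply to the functions above, and that $f=f_{n+1}$ satisfies:
\begin{enumerate}
\item[$(a_n)$] $|\int u_i\,d\nu|<4\kappa_n$ for $i\le n$ and every $f$-invariant probability measure $\nu$;
\item[$(b_n)$] $|\mathrm{Cor}_{ij}(f,m)-\mathrm{Cor}_{ij}(f_n,m)|<\kappa_n$ for $i,j\le n$ and $0\le m\le m_n$;
\item[$(c_n)$] $\rho_\lambda(f)\notin L_n$.
\end{enumerate}
Now choose an integer $N_n>n$ with $N_n\rho_\lambda(f_{n+1})\in\Z^2$. Then $f=f_{n+1}$ also satisfies
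\begin{enumerate}
\item[$(d_n)$] $\|N_n\rho_\lambda(f)\|_{\T^2}<\psi(N_n)$.
\end{enumerate}

These four conditions on $f$ are open. For $(a_n)$, this is because a weak limit of invariant measures of converging maps is invariant under the limit map. Choose an open neighbourhood $\mathcal U_{n+1}$ of $f_{n+1}$ on which they hold, of diameter at most $2^{-n}$ and with closure in $\mathcal U_n$. This completes the step.

The statement about vertical circles in (iii) gives $\|\overline{u_i\circ H_{n+1}}\|_{C^0}\le4\kappa_n$ for $i\le n$. Inserting this bound, from stage $n-1$, into (iv) at stage $n\ge1$, we obtain
\begin{equation}\label{eq:cor}
|\mathrm{Cor}_{ij}(f_{n+1},m)|<4\kappa_{n-1}+3\kappa_n=11\kappa_n\qquad(i,j<n,\ m\ge m_n).
\end{equation}

\emph{The limit.} The maps $f_n$ converge to some $f\in\bigcap_n\mathcal U_n$, which satisfies $(a_n)$--$(d_n)$ for every $n$. By \eqref{eq:cor} and $(b_{n+1})$,
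\[
|\mathrm{Cor}_{ij}(f,m)|<12\kappa_n\qquad(i,j<n,\ m_n\le m\le m_{n+1}).
\]
Hence $\mathrm{Cor}_{ij}(f,m)\to0$ as $m\to\infty$, for all $i$ and $j$. The $u_i$ span a dense subspace of the mean zero functions in $L^2(\lambda)$, so $f$ is mixing.

By $(a_n)$, every invariant probability measure annihilates all the $u_i$ and therefore equals $\lambda$. So $f$ is uniquely ergodic, and it is minimal because $\lambda$ has full support.

Unique ergodicity implies that the Birkhoff averages of the displacement function converge uniformly to $\omega=\rho_\lambda(f)$. Thus $f$ is a pseudo-rotation with rotation vector $\omega$. By $(c_n)$, $\omega$ is totally irrational in the first case. In the second case every $\rho_\lambda(f_n)$ is horizontal, so $\omega=(\alpha,0)$, and $\alpha\notin\Q$ by $(c_n)$. Finally, $(d_n)$ gives the required rational approximations.
\end{proof}

\section{Results on skew products}\label{sec:skew}

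Write $S_nh(x)=\sum_{i=0}^{n-1}h(x+i\alpha)$, $\beta=\int_\T h$ and $h_0=h-\beta$. The rotation vector of $T_{\alpha,h}$ is $(\alpha,\beta)$, and $(C,\delta)$-deviation means that $\|S_nh_0\|_{C^0}\le Cn^\delta$ for all $n$. Here a direct comparison of Birkhoff sums replaces the free disk estimate. The treatment of the mean follows \cite{DF,CWZ}, and the counterexample modifies the lacunary series of \cite{CWZlac}.

\begin{proof}[Proof of Theorem \ref{thm:skew}]
Put $b=\frac1{1-\delta}\ge1$ and $\mu_*=\frac1a+b$.

\emph{Suppose that $\mu(\alpha)>\mu_*$.} There are $\eta>0$ and infinitely many fractions $p/q$ with $\vartheta:=|\alpha-p/q|\le q^{-(1+\eta)\mu_*}$. Let $L$ be the H\"older constant of $h$. For $N\ge1$ we have
\[
S_{Nq}h_0(x)=\sum_{i=0}^{N-1}S_qh_0(x+iq\alpha),
\]
and each term differs from $S_qh_0(x)$ by at most $Lq(Nq\vartheta)^a$. Dividing by $N$ gives
\[
\|S_qh_0\|_{C^0}\le Cq(Nq)^{\delta-1}+Lq(Nq\vartheta)^a .
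\]
Choose $N$ with $q^{(1+\eta)b}\le Nq\le2q^{(1+\eta)b}$. Then $\|S_qh_0\|_{C^0}\le(C+2L)q^{-\eta}$. We also have $\|q\alpha\|_\T\le q^{-\eta}$.

By Dirichlet's theorem, there is an integer $1\le\ell\le q^{\eta/2}$ with $\|\ell q\beta\|_\T\le q^{-\eta/2}$. Hence
\[
d_{C^0}(T_{\alpha,h}^{\ell q},\id)\le\ell\|q\alpha\|_\T+\ell\|S_qh_0\|_{C^0}+\|\ell q\beta\|_\T\ll q^{-\eta/2}\le(\ell q)^{-\frac\eta{2+\eta}},
\]
which is a polynomial rate.

\emph{Suppose that $\mu(\alpha)\le\mu_*$.} Let $(q_j)$ be the continued fraction denominators of $\alpha$. For $i\ge2$, let $n_i=2^i$, choose $j$ with $q_j\le n_i<q_{j+1}$, and put
\[
k_i=\lceil q_{j+1}n_i^{-b}\rceil\,q_j .
\]
By \eqref{eq:cf},
\[
\tfrac12n_i^{-b}\le\|k_i\alpha\|_\T\le\frac2{n_i},\qquad k_i\le n_i+q_jq_{j+1}n_i^{-b}\le n_i^{1/a+o(1)} .
\]
Define
\[
h(x)=\sum_{i\ge2}c_i\cos(2\pi k_ix),\qquad c_i=Ci^{-2}\min(n_i^{-1},k_i^{-a})=n_i^{-1-o(1)} .
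\]
This function has mean zero, and it is $a$-H\"older because $\sum c_ik_i^a<\infty$. It has $(C,\delta)$-deviation, since summing geometric series gives
\[
\|S_nh\|_{C^0}\le\sum_{i\ge2}c_i\min(n,n_i^b)\le n^\delta\sum_{i\ge2}c_in_i\le Cn^\delta .
\]

Given $n$, choose $i$ with $4n\le n_i<8n$. Then $n\|k_i\alpha\|_\T\le\frac12$, so $|\sum_{m=0}^{n-1}e(mk_i\alpha)|\ge2n/\pi$. The Fourier coefficient of $h$ at $k_i$ is at least $c_i/2$, as repeated frequencies only increase it. Therefore
\[
\|S_nh\|_{C^0}\ge|\widehat{S_nh}(k_i)|\ge nc_i/\pi=n^{-o(1)} .
\]
The continuous function $S_nh$ has mean zero, so it vanishes somewhere. By the intermediate value theorem,
\[
d_{C^0}(T_{\alpha,h}^n,\id)\ge\min\bigl(\tfrac12,\|S_nh\|_{C^0}\bigr)\ge n^{-o(1)} .
\]
Hence no sequence of iterates converges to the identity at a polynomial rate.
\end{proof}

\end{document}
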